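\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sfb}{\mathsf{b}}
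\newcommand{\ssm}{\smallsetminus}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\DeclareMathOperator{\Red}{Red}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\hgt}{ht}

\title[Chute lattices of Coxeter groups]{Chute lattices of Coxeter groups via torsion classes, bracket vectors, and lattice paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the lattice property of $\nu$-Tamari posets and of Rubey's posets of pipe dreams to all Coxeter groups. First, we define chute moves on the facets of a subword complex, and prove that they are the covering relations of a congruence uniform lattice whenever non-commuting letters alternate in the word. Then, we give a criterion for comparing two facets, a greedy algorithm for their meet, and bracket vectors on which the meet is the componentwise minimum. For pipe dreams of any permutation, we determine the join-irreducible elements and the canonical join complex. Finally, we obtain lattices on the facets of all multi-cluster complexes, which include the Cambrian lattices.
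\end{abstract}

\maketitle

\section{Introduction}

The chute poset of a permutation is a partial order on its reduced pipe dreams, introduced by Rubey, who conjectured that it is a lattice~\cite[Conjecture~2.8]{Rubey}. Ceballos, Padrol and Sarmiento~\cite{CPS} realized the $\nu$-Tamari lattice of~\cite{PRV} as the increasing flip poset of a subword complex in which every increasing flip is a chute move. This proved the conjecture for the permutations $1\oplus u$ with $u$ dominant. They also encoded this lattice by bracket vectors, whose meet is their componentwise minimum.

The full conjecture was proved in 2025 by Axelrod-Freed, Defant, Mularczyk, Nguyen and Tung~\cite{ADMNT}, and independently by Billey, McCausland and Minnerath~\cite{BMM}. Both papers describe the order by entrywise comparison of tableaux. The first shows that the lattice is semidistributive and polygonal, and asks for its join-irreducible elements and its canonical join complex. The second gives recursive formulas for meets and joins. Both concern the symmetric group.

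In this paper, we define chute moves for subword complexes of an arbitrary Coxeter group, finite or infinite, crystallographic or not. Our main result is that they generate a lattice for every element of the group and every word in which non-commuting letters alternate (Theorem~\ref{thm:main}). The staircase word gives Rubey's lattices (Proposition~\ref{prop:rubey}), and hence the $\nu$-Tamari lattices. Other words give Reading's Cambrian lattices~\cite{Reading} in all finite types, as well as lattices on the facets of the multi-cluster complexes of~\cite{CLS} (Theorem~\ref{thm:multi}).

The rest of our results are, to our knowledge, new already for pipe dreams. All these lattices are congruence uniform, a property stronger than semidistributivity. The order can be read from a graded version of the inversion set (Theorem~\ref{thm:order}). The meet is found in one greedy pass through the word, and it is the componentwise minimum of suitable bracket vectors (Theorem~\ref{thm:brackets}), as for the $\nu$-Tamari lattice. We also answer the question of~\cite{ADMNT}: the join-irreducible pipe dreams correspond to explicit lattice paths, and the canonical join complex is described by a non-kissing condition (Theorem~\ref{thm:paths}).

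The proofs do not use~\cite{ADMNT,BMM}. They rest on a bijection between reduced subwords and torsion classes of graded modules over a preprojective algebra that are closed under shifting the grading in one direction (Proposition~\ref{prop:bijection}). The ungraded theory behind it is well established. Torsion classes attached to Coxeter group elements appear in~\cite{BIRS,Mizuno}, their layers in~\cite{AIRT,DST}, and their description by reflection functors and stability in~\cite{BK,BKT}. Leftmost reduced subwords were related to quotient-closed categories of quiver representations in~\cite{ORT}. The use of fusion categories to reach all Coxeter groups follows Heng~\cite{Heng}. We prove the versions of these tools that we need.

\section{The chute poset of an alternating word}\label{sec:poset}

Let $(W,S)$ be a Coxeter system with $S$ finite, and let $\le$ be the right weak order on~$W$. For $s\ne t$ put $\mu_{st}=2\cos(\pi/m(s,t))$. The group acts on the span of the simple roots by $s(\alpha_s)=-\alpha_s$ and $s(\alpha_t)=\alpha_t+\mu_{st}\alpha_s$. We use freely the basic facts on roots and reduced words in~\cite{BB}.

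A word $Q=(q_1,\dots,q_N)$ in $S$ is \defn{alternating} if, for all non-commuting $s,t\in S$, there is a $t$ between any two occurrences of $s$. This is called the intervening neighbors property in~\cite{CLS}. We fix an extension of $Q$ to an alternating word $(q_p)_{p\in\ZZ}$ in which each generator occurs infinitely often in both directions. To get one, repeatedly append an absent generator or, if there is none, the generator whose last occurrence is earliest, and do the same on the left. An \defn{$s$-position} is an integer $p$ with $q_p=s$. The next and previous positions with the same letter as $p$ are denoted by $p^+$ and $p^-$.

A finite set $D\subset\ZZ$ is \defn{reduced} if its letters, read from left to right, form a reduced word. We write $\Red(w)$ for the collection of reduced sets with product $w$, and $\Red(Q,w)$ for those inside $[1,N]$. The latter are the complements of the facets of the \defn{subword complex} $\mathcal{SC}(Q,w)$ of Knutson and Miller~\cite{KM}. We always assume that $\Red(Q,w)$ is not empty.

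Suppose that $D,D'\in\Red(w)$ are distinct and that $D\ssm p=D'\ssm r$ with $p<r$. Passing from $D'$ to $D$ is an \defn{increasing flip}. For $p\le k<r$, let $v_k$ be the product of $D\cap(k,r)$. As $k$ decreases, the positive root $v_k(\alpha_{q_r})$ travels from $\alpha_{q_r}$ to $v_p(\alpha_{q_r})=\alpha_{q_p}$.

\begin{definition}\label{def:chute}
The flip from $D'$ to $D$ is a \defn{chute move} if, for every $k\notin D$ with $p<k<r$, the coefficient of $\alpha_{q_k}$ in $v_k(\alpha_{q_r})$ is zero. The \defn{chute poset} is the order on $\Red(Q,w)$ generated by the relations $D'<D$ for all chute moves.
\end{definition}

\begin{theorem}\label{thm:main}
For every Coxeter group $W$, alternating word $Q$ and element $w\in W$, the chute poset $\Red(Q,w)$ is a congruence uniform lattice. Its covering relations are exactly the chute moves.
\end{theorem}

The proof occupies Section~\ref{sec:torsion}. Note that the root in Definition~\ref{def:chute} also equals $u_k^{-1}(\alpha_{q_p})$, where $u_k$ is the product of $D\cap(p,k)$. This has two consequences. Reversing $Q$ and inverting $w$ turns the chute poset into its dual. And for given $D$ and $p$ at most one $r$ gives a chute move, since a flip with $r$ violates the condition at $k=r$ for every later candidate.

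\begin{example}\label{ex:A2}
Let $m(s,t)=3$ and $w=sts$. For $Q=(s,t,s,t,s,t,s)$, the flip from $\{2,3,4\}$ to $\{1,2,3\}$ is a chute move, and the flip from $\{2,5,6\}$ to $\{1,2,5\}$ is not. The hypothesis on $Q$ cannot be dropped: for $Q=(s,t,t,s,t)$, both $\{1,2,4\}$ and $\{2,4,5\}$ are maximal.
\end{example}

\section{The chute poset as a lattice of torsion classes}\label{sec:torsion}

\subsection{Graded roots}

Draw an arrow $p\to r$ when $p<r<p^+$ and $q_p,q_r$ do not commute. By alternation, $p\to r$ if and only if $r\to p^+$. Let $V$ be the real vector space with basis $(e_p)_{p\in\ZZ}$. It has a \defn{shift} $\tau(e_p)=e_{p^+}$ and a projection $x\mapsto\bar x$ given by $\bar e_p=\alpha_{q_p}$. We lift the action of $s\in S$ to $V$ by
\[
\sigma_s(e_p)=\begin{cases}-e_{p^-}&\text{if }q_p=s,\\ e_p+\mu_{sq_p}e_k&\text{otherwise, where $k$ is the last $s$-position before $p$.}\end{cases}
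\]
This operator commutes with $\tau$. Its inverse is given by the same formula for the reversed word. These operators are a form of the Burau representation.

\begin{lemma}
The operators $\sigma_s$ satisfy the braid relations of $W$.
\end{lemma}

\begin{proof}
Let $m=m(s,t)<\infty$. The case $m=2$ is immediate. For $m\ge3$, list the basis vectors with letter $s$ or $t$ in order as $(f_k)_{k\in\ZZ}$, and put $[i]=\sin(i\pi/m)/\sin(\pi/m)$. Apply $i$ operators alternately to $f_k$, beginning with the letter other than that of $f_k$. By induction, the result is $[i]f_{k-i+1}+[i+1]f_{k-i}$. The cases $i=m$ and $i=m-1$ show that both alternating products of length $m$ send each $f_k$ to $-f_{k-m}$.

Over the field $\RR(\tau)$, the $f_k$ span a plane, and $\sigma_s-1$ and $\sigma_t-1$ have rank one. The common fixed space has codimension at most two. It meets the plane trivially, because $(\sigma_s\sigma_t)^m$ acts there as $\tau^{-m}$. So the two products agree on complementary subspaces.
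\end{proof}

We may thus define $\sigma_u$ using any reduced word for $u$. If $D$ is reduced and $p\in D$, the \defn{graded root} of $D$ at $p$ is
\[
\beta_D(p)=\sigma_u(e_p),\qquad\text{where $u$ is the product of }D\cap(-\infty,p).
\]

\subsection{Modules and reflection functors}

We use the following standard facts~\cite{EGNO}. A fusion category $\cC$ over $\mathbb C$ has a Frobenius--Perron dimension $\delta$, which is additive, multiplicative, and at least $1$ on non-zero objects. For each $m\ge3$, the Verlinde category of $\mathfrak{sl}_2$ at level $m-2$ has a self-dual object of dimension $2\cos(\pi/m)$. Taking a Deligne product, and using $\mathbf1\oplus\mathbf1$ for $m=\infty$, we get a strict fusion category $\cC$ with a self-dual object $X_{st}=X_{ts}$ of dimension $\mu_{st}$ for each non-commuting pair. If all $m(s,t)$ lie in $\{2,3,\infty\}$, we take $\cC$ to be the category of finite-dimensional vector spaces.

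For each $X=X_{st}$ fix duality maps $\eta\colon\mathbf1\to X\otimes X$ and $\varepsilon\colon X\otimes X\to\mathbf1$. Morphisms $x\colon X\otimes Y\to Y'$ and $x^\sharp\colon Y\to X\otimes Y'$ then correspond bijectively through $x^\sharp=(1\otimes x)(\eta\otimes1)$ and $x=(\varepsilon\otimes1)(1\otimes x^\sharp)$.

\begin{definition}
A \defn{module} $M$ consists of objects $M_p\in\cC$ for $p\in\ZZ$, almost all zero, and morphisms $x_{rp}\colon X_{q_pq_r}\otimes M_p\to M_r$ for $p\to r$, such that every composite
\[
M_p\xrightarrow{\ \out_p\ }\widetilde M_p:=\bigoplus_{p\to r}X_{q_pq_r}\otimes M_r\xrightarrow{\ \inn_p\ }M_{p^+}
\]
is zero. Here $\out_p$ has components $x_{rp}^\sharp$ and $\inn_p$ has components $x_{p^+r}$.
\end{definition}

Modules form an abelian category $\cM$ whose objects have finite length. It carries the shift $\tau$ and the exact functors $M\mapsto M\otimes Y$ for $Y\in\cC$. The \defn{dimension vector} of $M$ is $\dim M=\sum_p\delta(M_p)e_p$, and its \defn{size} is $\sum_p\delta(M_p)$. Let $L_p$ be the module with $\mathbf1$ at $p$ and zero elsewhere. Let $\cM_{\ge a}$ and $\cS_s$ be the classes of modules supported on $[a,\infty)$ and on $s$-positions, respectively.

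For a class $\cT$, we write $\cT^\perp$ and ${}^\perp\cT$ for the modules with no non-zero morphism from $\cT$ and to $\cT$, respectively. A \defn{torsion class} is a class $\cT$ containing $0$ and closed under quotients and extensions. Every module then has a submodule in $\cT$ with quotient in $\cT^\perp$. \emph{We also require all torsion classes to be closed under the functors $-\otimes Y$.} They form a lattice, in which the meet is the intersection and $\cT\vee\cU$ consists of the modules filtered by modules of $\cT\cup\cU$.

If $Y\ne0$, then $M$ is a summand of $M\otimes Y\otimes Y^*$, so $M$ and $M\otimes Y$ lie in the same torsion classes. We write $M\approx M'$ if $M$ and $M'$ lie in the same torsion classes and have the same dimension vector.

A linear form $\theta$ on $V$ \defn{separates} $\cT$ if $\theta(\dim M)$ is positive for all non-zero $M\in\cT$ and negative for all non-zero $M\in\cT^\perp$. A form separates at most one torsion class: if it also separates $\cU$, then no module of $\cT$ has a non-zero quotient in $\cU^\perp$, and vice versa.

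Fix $s\in S$. The class $\cM_s^+={}^\perp\cS_s$ consists of the modules with $\inn_p$ surjective for all $s$-positions $p$, and $\cM_s^-=\cS_s^\perp$ of those with $\out_p$ injective for all such $p$. The \defn{reflection functors} $R_s\colon\cM\to\cM_s^-$ and $R_s^-\colon\cM\to\cM_s^+$ change a module only at the $s$-positions, where
\[
(R_sM)_p=\ker\inn_p,\qquad (R_s^-M)_{p^+}=\coker\out_p.
\]
The new structure maps are the inclusion into $\widetilde M_p$ (respectively, the projection from it), together with the unique maps that keep the composites $\out_p\circ\inn_{p^-}$ unchanged. The relations at $s$-positions clearly hold. In the relation at another position $r$, the term passing through an $s$-position $p$ is $(\varepsilon\otimes1)(1\otimes x^\sharp_{r^+p}x_{pr})(\eta\otimes1)$. It is unchanged, because $x^\sharp_{r^+p}x_{pr}$ is a component of $\out_p\circ\inn_{p^-}$.

The following properties are immediate from the construction and the snake lemma. Both functors commute with $\tau$ and with $-\otimes Y$. There are natural maps $R_s^-M\to M\to R_sM$ with kernels and cokernels in $\cS_s$, and the first is surjective for $M\in\cM_s^+$. We have $R_sR_s^-M\cong M/\soc_sM$, where $\soc_sM$ is the largest submodule in $\cS_s$. The functors restrict to inverse equivalences between $\cM_s^+$ and $\cM_s^-$ that preserve short exact sequences. Finally, $\dim R_sM=\sigma_s(\dim M)$ for $M\in\cM_s^+$.

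\begin{lemma}\label{lem:transport}
The map $\Phi_s(\cU)=\{M: R_s^-M\in\cU\}$ is an order isomorphism from the torsion classes contained in $\cM_s^+$ to those containing $\cS_s$. It satisfies
\[
\Phi_s(\cU)\cap\cM_s^-=R_s(\cU),\qquad \Phi_s(\cU)^\perp=R_s(\cU^\perp\cap\cM_s^+).
\]
If $\theta$ separates $\cU$, then $\theta\circ\sigma_s^{-1}$ separates $\Phi_s(\cU)$.
\end{lemma}

\begin{proof}
For $\cE=\cM_s^\pm$, consider the pairs $(\cU,\cV)$ of isomorphism-closed subclasses of $\cE$ such that $\Hom(\cU,\cV)=0$ and each module of $\cE$ has a submodule in $\cU$ with quotient in $\cV$. Such a pair satisfies $\cU=\cE\cap{}^\perp\cV$ and $\cV=\cE\cap\cU^\perp$. Ignore closure under $-\otimes Y$ for a moment. Since $\cM_s^+$ is closed under quotients and extensions, its pairs are the $(\cU,\cU^\perp\cap\cM_s^+)$ for torsion classes $\cU\subseteq\cM_s^+$. Dually, the pairs of $\cM_s^-$ are the $(\cT\cap\cM_s^-,\cT^\perp)$ for torsion classes $\cT\supseteq\cS_s$. The equivalence $R_s$ matches the two kinds of pairs. A module $M$ lies in $\cT$ exactly when $M/\soc_sM$ does, so the class matched with $\cU$ is $\Phi_s(\cU)$. One of the two is closed under $-\otimes Y$ if and only if the other is.

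The form $\theta\circ\sigma_s^{-1}$ has the required signs on the two displayed classes. It is positive on $\cS_s$, because $\sigma_s^{-1}(e_p)=-e_{p^+}$ for $s$-positions and $\cS_s\subseteq\cU^\perp$.
\end{proof}

\subsection{Torsion classes from group elements}

Put $\theta_w(x)=-\hgt(w^{-1}\bar x)$, where $\hgt$ is the sum of the coordinates in the basis of simple roots. The form $\theta_e$ separates $\cW_e=\{0\}$. Suppose that $\theta_v$ separates a torsion class $\cW_v$ and that $\ell(sv)>\ell(v)$. Then $\theta_v$ is negative on $\cS_s$, so $\cW_v\subseteq\cM_s^+$, and $\theta_{sv}$ separates
\[
\cW_{sv}:=\Phi_s(\cW_v).
\]
This defines $\cW_w$ for every $w$, independently of a reduced word. By construction, $\tau\cW_w=\cW_w$, and $u\le w$ implies $\cW_u\subseteq\cW_w$. Moreover, $L_p\in\cW_w$ if and only if $\ell(q_pw)<\ell(w)$.

Let $u=t_1\cdots t_k$ be a reduced word, and let $p$ be an $s$-position with $u<us$. Define
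\[
B(u,p)=R_{t_1}\cdots R_{t_k}L_p\in\cW_{us}.
\]
Each $R_t$ is applied here to a module of $\cM_t^+$, so $\dim B(u,p)=\sigma_u(e_p)$.

\begin{lemma}\label{lem:layer}
Every module in $\cW_{us}\ssm\cW_u$ has size at least that of $B(u,p)$. If a module $M\in\cW_{us}\ssm\cW_u$ has the same size, then $M\approx\tau^iB(u,p)$ for some $i\in\ZZ$.
\end{lemma}

\begin{proof}
For $\cU\subseteq\cU'\subseteq\cM_t^+$, Lemma~\ref{lem:transport} gives $\Phi_t(\cU')\cap\Phi_t(\cU)^\perp=R_t(\cU'\cap\cU^\perp)$. Since $\cW_s=\cS_s$, we get $\cW_{us}\cap\cW_u^\perp=R_{t_1}\cdots R_{t_k}(\cS_s)$. This class consists of the direct sums of modules $\tau^iB(u,p)\otimes Y$. Every module of $\cW_{us}\ssm\cW_u$ therefore has a quotient of this form with $\delta(Y)\ge1$.
\end{proof}

In particular, $B(u,p)$ does not depend on the reduced word for $u$, up to $\approx$.

\subsection{Torsion classes from reduced sets}

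A torsion class $\cT\subseteq\cW_w$ is \defn{$w$-admissible} if $\tau\cT\subseteq\cT$, if $\cT\subseteq\cM_{\ge a}$ for some $a$, and if each $M\in\cW_w$ has $\tau^iM\in\cT$ for all large $i$. These classes form a sublattice of the lattice of torsion classes.

To a reduced set $D$ we attach a torsion class by $\cT_\varnothing=\{0\}$ and
\[
\cT_D=\Phi_{q_a}(\cT_{D\ssm a})\cap\cM_{\ge a},\qquad a=\min D.
\]
For $p\in D$, let $B_D(p)$ be the module $B(u,p)$ built from the word of $D\cap(-\infty,p)$. Its dimension vector is $\beta_D(p)$.

\begin{proposition}\label{prop:bijection}
The map $D\mapsto\cT_D$ is a well-defined bijection from $\Red(w)$ to the $w$-admissible torsion classes. It has the following properties.
\begin{enumerate}[\rm(1)]
\item\label{it:min} $\cT_D\subseteq\cM_{\ge a}$ if and only if $D\subset[a,\infty)$.
\item\label{it:sign} $\tau^iB_D(p)$ lies in $\cT_D$ for $i\ge0$, and in $\cT_D^\perp$ for $i<0$.
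\item\label{it:filt} Every module of $\cT_D$ is filtered by modules $\tau^iB_D(p)\otimes Y$ with $i\ge0$. Every module of $\cW_w\cap\cT_D^\perp$ is filtered by such modules with $i<0$.
\item\label{it:sep} Some linear form separates $\cT_D$.
\item\label{it:prefix} If $D_0$ is an initial segment of $D$ with product $u$, then $\cT_{D_0}=\cT_D\cap\cW_u$.
\item\label{it:cancel} If two reduced sets $D,E$ have the same minimum $a$, then $\cT_D\subseteq\cT_E$ if and only if $\cT_{D\ssm a}\subseteq\cT_{E\ssm a}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $a\in\ZZ$ and $s=q_a$. Let $\cN$ be the class of modules whose support before $a$ consists of $s$-positions. No arrow joins an $s$-position before $a$ to a position in $[a,\infty)$. Hence $\cN$ is the direct sum of the categories $\cM_{\ge a}$ and $\cS_s^{<a}$, where the superscript restricts the support. Also $\cN\cap\cM_s^+\subseteq\cM_{\ge a+1}$, because $\widetilde M_{p^-}=0$ for $M\in\cN$ and $s$-positions $p\le a$. The functors $R_s$ and $R_s^-$ do not affect membership in $\cN$. By Lemma~\ref{lem:transport}, the map
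\[
\cU\longmapsto\cT=\Phi_s(\cU)\cap\cM_{\ge a}
\]
is therefore an order isomorphism from the torsion classes in $\cM_s^+\cap\cM_{\ge a+1}$ to those between $\cS_s^{\ge a}$ and $\cM_{\ge a}$, and $\Phi_s(\cU)=\cT\oplus\cS_s^{<a}$. Moreover, the modules $M$ of $\cT$ and of $\cT^\perp$ are those with an exact sequence $0\to M'\to M\to R_sM''\to0$ in which
\begin{equation}\label{eq:ext}
\begin{aligned}
M'&\in\cS_s^{\ge a},& M''&\in\cU&&\text{for }\cT,\\
M'&\in\cS_s^{<a},& M''&\in\cU^\perp\cap\cM_s^+&&\text{for }\cT^\perp.
\end{aligned}
\end{equation}
Suppose that $\ell(sw)<\ell(w)$. Then $\cW_w=\Phi_s(\cW_{sw})$, and $R_s^-$ commutes with $\tau$ and maps $\cW_w$ onto $\cW_{sw}$ and $\cT$ onto $\cU$. It follows that $\cT$ is $w$-admissible if and only if $\cU$ is $sw$-admissible.

We now use induction on $\ell(w)$, the case $w=e$ being trivial. For $w\ne e$, a $w$-admissible class $\cT$ is non-zero. Let $a$ be the least position with $M_a\ne0$ for some $M\in\cT$, and let $s=q_a$. Since $L_a\otimes M_a$ is a quotient of $M$, we have $L_a\in\cT$. Thus $\ell(sw)<\ell(w)$ and $\cS_s^{\ge a}\subseteq\cT$. So $\cT$ comes from a unique $sw$-admissible $\cU\subseteq\cM_{\ge a+1}$. This proves the bijection, \ref{it:min} and~\ref{it:cancel}.

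We have $B_D(a)=L_a$ and $B_D(p)=R_sB_{D\ssm a}(p)$ for $p>a$. Hence \ref{it:sign} and~\ref{it:filt} follow from~\eqref{eq:ext}. Here $M''\in\cW_{sw}$ when $M\in\cW_w$, and $R_s$ preserves filtrations with factors in $\cM_s^+$.

For~\ref{it:sep}, take a form separating $\Phi_s(\cU)$ and negate its values on the $e_p$ for $s$-positions $p<a$. The new form is unchanged on $\cT$, negative on $\cS_s^{<a}$, and not increased on any module. By~\eqref{eq:ext}, it separates $\cT$. Finally, \ref{it:prefix} follows by induction because $\Phi_s$ commutes with intersections.
\end{proof}

From now on we write $D\le E$ for $\cT_D\subseteq\cT_E$. This makes $\Red(w)$ a lattice, and it remains to compare this order with chute moves.

\subsection{Chute moves and proof of Theorem~\ref{thm:main}}

\begin{lemma}\label{lem:flip}
For an increasing flip with $D\ssm p=D'\ssm r$, we have $B_{D'}(r)\approx\tau^iB_D(p)$ for some $i\ge1$. The flip is a chute move if and only if $i=1$.
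\end{lemma}

\begin{proof}
For $p\le k<r$, the vector $\gamma_k=\sigma_{v_k}(e_r)$ is the dimension vector of $B(v_k,r)\in\cT_{D'\cap(k,r]}$. So it is non-negative and supported on $(k,\infty)$. Since $\bar\gamma_p=\alpha_{q_p}$, we get $B(v_p,r)\cong\tau^iL_p\otimes Y$ with $i\ge1$ and $\delta(Y)=1$. The first claim follows by applying the reflection functors of $D\cap(-\infty,p)$.

Let $Z_k$ consist of the first occurrence of each letter after $k$, so that $Z_{k-1}=(Z_k\ssm k^+)\cup k$. By alternation, $\sigma_{q_k}$ maps the vectors supported on $Z_k$ bijectively to those supported on $Z_{k-1}$. Let $p<k<r$. If $k\in D$, then $\gamma_k$ is therefore supported on $Z_k$ exactly when $\gamma_{k-1}$ is supported on $Z_{k-1}$. If $k\notin D$, then $\gamma_{k-1}=\gamma_k$ vanishes at $k$. In this case it is supported on $Z_{k-1}$ exactly when it is supported on $Z_k$ and $\alpha_{q_k}$ does not occur in $\bar\gamma_k$. As $\gamma_{r-1}=e_r$ is supported on $Z_{r-1}$, the flip is a chute move if and only if $\gamma_p=\tau^ie_p$ is supported on $Z_p$, that is, $i=1$.
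\end{proof}

\begin{lemma}\label{lem:max}
Let $D\in\Red(w)$ and $n\in\ZZ$. Then $D\subset(-\infty,n]$ if and only if $B(ws,p)\in\cT_D$ for every $s$ with $ws<w$, where $p$ is the last $s$-position with $p\le n$.
\end{lemma}

\begin{proof}
Suppose that $D\subset(-\infty,n]$. By the exchange property, $(D\ssm k)\cup p^+\in\Red(w)$ for some $k\in D$. Lemma~\ref{lem:flip} gives $B(ws,p)\approx\tau^{i-1}B_D(k)\in\cT_D$. Conversely, if $k=\max D>n$ and $s=q_k$, then $B(ws,p)\approx\tau^iB_D(k)$ with $i<0$, which is not in $\cT_D$.
\end{proof}

By this lemma and Proposition~\ref{prop:bijection}\ref{it:min}, the finite set $\Red(Q,w)$ is convex in $\Red(w)$ and closed under meets and joins. So it is an interval.

\begin{lemma}\label{lem:generate}
Consider a chute move with $D\ssm a=D'\ssm r$ and $a=\min D$. Then $\cT_D$ is the smallest $w$-admissible class containing $\cT_{D'}$ and $L_a$.
\end{lemma}

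\begin{proof}
Let $s=q_a$, and let $u$ be the product of $D_0=D\cap(a,r)$, so that $su=uq_r$. The set $D_0$ is an initial segment of both $D'$ and $D\ssm a$. By Proposition~\ref{prop:bijection}\ref{it:filt}, it suffices to compare the modules $B_D(k)$ and $B_{D'}(k)$. We have $B_D(a)=L_a$, $B_{D'}(r)\approx L_{a^+}$, and $B_D(k)\approx B_{D'}(k)$ for $k>r$. There remain the modules $M=B_{D'}(k)$ and $R_sM=B_D(k)$ for $k\in D_0$.

We first show that $M\in\cT_D$. Since $M\in\cW_u\subseteq\cM_s^+$, the map $R_s^-M\to M$ is surjective. Its kernel lies in $\cS_s^{\ge a+1}\subseteq\cT_{D'}$, so $R_s^-M\in\cT_{D'}$. Also $M\in\cW_{uq_r}=\Phi_s(\cW_u)$, so $R_s^-M\in\cW_u$. By Proposition~\ref{prop:bijection}\ref{it:prefix}, $R_s^-M\in\cT_{D_0}\subseteq\cT_{D\ssm a}$, and hence $M\in\cT_D$.

Conversely, the cokernel of $M\to R_sM$ lies in $\cS_s^{\ge a}$. So an admissible class containing $M$ and $L_a$ contains $R_sM$.
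\end{proof}

\begin{proposition}\label{prop:covers}
The covering relations of $\Red(w)$ are exactly the chute moves.
\end{proposition}

\begin{proof}
Deleting a common minimum from $D$ and $D'$ does not affect whether they are related by a chute move. By Proposition~\ref{prop:bijection}\ref{it:min} and~\ref{it:cancel}, it does not affect whether they form a cover either. So in both directions we may assume that $a=\min D<\min D'$.

Suppose that $D$ covers $D'$. The class $\cT_D\cap\cM_{\ge a+1}$ is admissible, contains $\cT_{D'}$ and misses $L_a$. It thus equals $\cT_{D'}$, and $L_{a^+}\in\cT_{D'}$. By the exchange property, $D''=(D'\ssm r)\cup a\in\Red(w)$ for some $r\in D'$. Lemma~\ref{lem:flip} gives $B_{D'}(r)\approx\tau^iL_a$ with $i\ge1$, and Proposition~\ref{prop:bijection}\ref{it:sign} forces $i=1$. So the flip from $D'$ to $D''$ is a chute move. Lemma~\ref{lem:generate} gives $D'<D''\le D$, whence $D''=D$.

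Suppose now that there is a chute move from $D'$ to $D$. Then $D'<D$ by Lemma~\ref{lem:generate}, and the interval $[D',D]$ is finite by Proposition~\ref{prop:bijection}\ref{it:min} and Lemma~\ref{lem:max}. Choose $D''\ge D'$ covered by $D$. Lemma~\ref{lem:generate} shows that $a\notin D''$. Both $D'$ and $D''$ thus lead to $D$ by a chute move that inserts $a$. There is at most one such move, so $D''=D'$.
\end{proof}

Let $j_*$ denote the lower cover of a join-irreducible element $j$ of a finite lattice. For distinct join-irreducibles, $j$ \defn{depends on} $k$ if $j\le k\vee x$ and $j\not\le k_*\vee x$ for some $x$. By a theorem of Day~\cite{Day} (see also~\cite[Chapter~II]{FJN}), a finite lattice is congruence uniform if and only if this relation is acyclic both in the lattice and in its dual. Such a lattice is semidistributive. We check this criterion by a length argument in the spirit of~\cite{DIRRT}.

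\begin{proof}[Proof of Theorem~\ref{thm:main}]
The set $\Red(Q,w)$ is a finite interval of the lattice $\Red(w)$, and its covers are the chute moves. So the chute poset is a lattice, which we identify with a lattice of torsion classes.

For a join-irreducible $\cT$, let $\lambda(\cT)$ be the least length of a module in $\cT\ssm\cT_*$. For any module in $\cT\ssm\cT_*$, the least element of the lattice containing it is $\cT$. Suppose that $\cT$ depends on $\cU$, with witness $\cV$, and take $M\in\cT\ssm\cT_*$ of length $\lambda(\cT)$. Then $M$ lies in $\cU\vee\cV$ but not in $\cU_*\vee\cV$. So $M$ has a filtration with a factor in $\cU\ssm\cU_*$. This factor is not $M$ itself, since $\cT\ne\cU$. Thus $\lambda(\cU)<\lambda(\cT)$, and the relation is acyclic. The same holds for the dual, which is the chute poset of the reversed word.
\end{proof}

\section{The chute lattice via bracket vectors}\label{sec:brackets}

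We now describe the order and the meet without modules. The \defn{forbidden vectors} of $E\in\Red(w)$ are the backward shifts of its graded roots:
\[
F(E)=\{\tau^{i}\beta_E(k): k\in E,\ i<0\}.
\]

\begin{theorem}\label{thm:order}
In the chute lattice, $D\le E$ if and only if no graded root of $D$ belongs to $F(E)$.
\end{theorem}

The theorem follows by applying the next lemma to the successive initial segments of $D$.

\begin{lemma}\label{lem:step}
Let $E\in\Red(w)$, and let $H$ be a reduced set with product at most $w$ and with maximum $p$. Assume that $\cT_{H\ssm p}\subseteq\cT_E$. Then $\cT_H\subseteq\cT_E$ if and only if $\beta_H(p)\notin F(E)$.
\end{lemma}

\begin{proof}
Item numbers refer to Proposition~\ref{prop:bijection}. By~\ref{it:sign} and~\ref{it:filt}, the inclusion holds if and only if $B=B_H(p)$ lies in $\cT_E$. If $\beta_H(p)\in F(E)$, then $B$ has the dimension vector of a module of $\cT_E^\perp$, and $B\notin\cT_E$ by~\ref{it:sep}.

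Conversely, suppose that $B\notin\cT_E$. Then $B$ has a non-zero quotient in $\cW_w\cap\cT_E^\perp$. By~\ref{it:filt}, it has a quotient $M=\tau^iB_E(k)\otimes Y\ne0$ with $i<0$. Let $u$ be the product of $H\ssm p$. The module $M$ lies in $\cT_H$ but not in $\cT_E$, hence not in $\cT_{H\ssm p}=\cT_H\cap\cW_u$. Thus $M\in\cW_{uq_p}\ssm\cW_u$, and Lemma~\ref{lem:layer} forces $M\cong B$. So $\beta_H(p)=\delta(Y)\,\tau^i\beta_E(k)$. Both graded roots project to positive roots, so $\delta(Y)=1$.
\end{proof}

For $v\in W$ and $F\subseteq V$, the \defn{greedy set} $G(v,F)$ is built as follows. Start with $u=e$ and scan the positions $p=1,2,\dots$. Whenever $u<uq_p\le v$ and $\sigma_u(e_p)\notin F$, select $p$ and replace $u$ by $uq_p$.

\begin{definition}
The \defn{bracket vector} $\sfb(D)$ of $D\in\Red(Q,w)$ has one entry for each $j\le w$ with exactly one right descent, namely
\[
b_j(D)=N-\max G(j,F(D)).
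\]
\end{definition}

\begin{theorem}\label{thm:brackets}
Let $D,E\in\Red(Q,w)$. Then $D\wedge E=G(w,F(D)\cup F(E))$. Moreover, $D\le E$ if and only if $\sfb(D)\le\sfb(E)$ componentwise, and $\sfb(D\wedge E)$ is the componentwise minimum of $\sfb(D)$ and $\sfb(E)$.
\end{theorem}

\begin{proof}
For $v\le w$, the class $\cW_v\cap\cT_D\cap\cT_E$ is $v$-admissible, so it is $\cT_G$ for some $G\in\Red(v)$ inside $[1,\infty)$. We claim that $G=G(v,F(D)\cup F(E))$. Suppose that the scan has selected $G_0=G\cap(-\infty,p)$ on reaching $p$. If $p\in G$, then $\cT_{G_0\cup p}\subseteq\cT_G$, and $p$ is selected by Lemma~\ref{lem:step}. If $p$ is selected, the same lemma gives $\cT_{G_0\cup p}\subseteq\cT_G$. Cancelling $G_0$ by Proposition~\ref{prop:bijection}\ref{it:cancel}, we get $L_p\in\cT_{G\ssm G_0}$, so $p\in G$. This proves the claim, and the case $v=w$ gives the meet.

Let $j\le w$ have the unique right descent $t$, and let $k$ be a $t$-position. By the claim and Lemma~\ref{lem:max},
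\[
b_j(D)\ge N-k\quad\Longleftrightarrow\quad B(jt,k)\in\cT_D.
\]
Since $N-b_j(D)$ is itself a $t$-position, $\sfb$ turns intersections into minima, and in particular preserves the order.

To see that $\sfb$ reflects the order, it suffices to show that each $B(u,p)$ with $u<uq_p\le w$ satisfies $B(u,p)\approx B(jt,k)$ for some such $j$ and $k$. Put $\gamma=u(\alpha_{q_p})$, and choose $j\le uq_p$ minimal with $j^{-1}\gamma$ negative. Every right descent $t$ of $j$ satisfies $j^{-1}\gamma=-\alpha_t$, so there is only one. The modules $B(jt,k)$ lie in $\cW_j\subseteq\cW_{uq_p}$, and their dimension vectors project to $\gamma$. So $\theta_u$ is negative on them, and they are not in $\cW_u$. Lemma~\ref{lem:layer} now gives the assertion for a suitable $k$.
\end{proof}

\begin{example}
In the alternating word of Example~\ref{ex:A2}, the set $D=\{1,2,7\}$ has graded roots $e_1,\,e_1+e_2,\,e_6$, and $E=\{2,3,4\}$ has $e_2,\,e_2+e_3,\,e_3$. The scan rejects $1$ because $e_1\in F(E)$, and $2$ because $e_2\in F(D)$. It selects $3$ and $4$, rejects $5$ because $e_4\in F(D)$, and then selects $7$. Hence $D\wedge E=\{3,4,7\}$.
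\end{example}

\begin{remark}
Our vectors play the role of the $\nu$-bracket vectors of~\cite{CPS}, but their coordinates differ from those and from the tableaux of~\cite{ADMNT,BMM}. They can be much longer, so the greedy scan is the practical way to compute a meet. Joins are obtained by reversing the word.
\end{remark}

\section{Rubey's lattice via lattice paths}\label{sec:pipes}

Let $W=\mathfrak S_n$. Label the cell in row $i$ and column $j$ by $s_{i+j-1}$, for all integers with $2\le i+j\le n$. Rows are numbered from top to bottom. The \defn{staircase word} $Q$ reads the cells with $i,j\ge1$, taking the rows from bottom to top and each row from left to right. We extend it by reading the cells with $j\le0$ before it and those with $i\le0$ after it, in the same manner. This word is alternating. Its arrows are the unit steps east and north, and $\tau$ is the translation $(i,j)\mapsto(i-1,j+1)$.

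Placing crosses on $D$ and elbows elsewhere identifies $\Red(Q,w)$ with the reduced pipe dreams of $w$. \defn{Rubey's move} applies to a rectangle filled with crosses except for elbows in its northwest, southwest and southeast corners. It moves the northeast cross to the southwest corner.

\begin{proposition}\label{prop:rubey}
The chute moves of the staircase word are Rubey's moves. In particular, Rubey's lattices are congruence uniform.
\end{proposition}

\begin{proof}
In a flip with $D\ssm p=D'\ssm r$, two pipes of $D$ cross at $p$ and touch at $r$. If they occupy the places $x<y$ when an intermediate cell $k$ is read, the root in Definition~\ref{def:chute} is $\alpha_{s_x}+\dots+\alpha_{s_{y-1}}$. So the flip is a chute move exactly when no intermediate elbow has both strands weakly between the two pipes.

A turn of the upper pipe from east to north would be such an elbow, and so would a turn of the lower pipe from north to east. In a chute move, each pipe thus turns once between $p$ and $r$. They bound a rectangle in which all cells other than $r$ and the two turns are crosses. Conversely, such a rectangle satisfies the condition.
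\end{proof}

Write $k\prec k'$ if $k<k'$ and $k$ precedes $k'$ in the one-line notation of $w$. For an \defn{inversion} $(a,b)$, meaning that $a<b$ and $b$ precedes $a$ in $w$, put
\begin{align*}
d(a,b)&=\#\{k<a: k\text{ precedes }b\text{ in }w\},\\
I(a,b)&=\{k: a<k<b,\ k\text{ appears between $b$ and $a$ in }w\}.
\end{align*}

\begin{definition}
Choose an inversion $(a,b)$, an order ideal $A$ of $(I(a,b),\prec)$, and an integer $1\le g\le d(a,b)-|A|$. The associated \defn{$w$-path} is the following sequence of cells $z_a,\dots,z_{b-1}$. The cell $z_a$ has label $s_a$ and lies in column $g$. The step from $z_{k-1}$ to $z_k$ goes east if $k\in A$ or $k$ precedes $b$ in $w$, and south otherwise.

A path $P$ \defn{kisses} a path $P'$ if they have a common subpath, possibly a single cell, that $P$ enters going south and leaves going east, while $P'$ enters it going east and leaves it going south. Each of these four conditions is waived if the path starts or ends there.
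\end{definition}

This is a variant of McConville's kissing relation~\cite{McConville}. Recall that the \defn{canonical join complex} of a finite semidistributive lattice has the join-irreducibles as vertices and the canonical join representations as faces~\cite{Barnard}.

\begin{theorem}\label{thm:paths}
The join-irreducible elements of Rubey's lattice of $w$ are in bijection with the $w$-paths. A set of $w$-paths is a face of the canonical join complex if and only if $\tau^iP$ does not kiss $P'$, for all distinct $P,P'$ in the set and all $i\ge0$.
\end{theorem}

For example, $w=[1,2,5,4,3]$ has seven paths, six compatible pairs and no compatible triple, in accordance with its $1+7+6=14$ pipe dreams.

For a join-irreducible $j$, let $\kappa(j)$ be the largest $x$ with $x\wedge j=j_*$. We use the fact that a set of join-irreducibles is a face if and only if $j\le\kappa(j')$ for all distinct members $j,j'$~\cite[Section~5]{RST}. In this section $\cC$ is the category of vector spaces. Let $\cT_0$ and $\cT_1=\cW_w\cap\cM_{\ge1}$ be the classes of the bottom and top of $\Red(Q,w)$. Let $\cB$ be the set of isomorphism classes of modules $B(u,p)$, with $u<uq_p\le w$, that lie in $\cT_1\cap\cT_0^\perp$.

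\begin{lemma}\label{lem:ji}
There is a bijection $B\mapsto\cJ_B$ from $\cB$ to the join-irreducibles such that $\cJ_B\le\kappa(\cJ_{B'})$ if and only if $\Hom(\tau^iB,B')=0$ for all $i\ge0$.
\end{lemma}

\begin{proof}
Let $\cJ_B$ be the torsion class generated by $\cT_0$ and the $\tau^iB$ with $i\ge0$, and let $\cK_B=\cT_1\cap{}^\perp\{\tau^iB:i\le0\}$. Both belong to the lattice. Since $B$ is the image of $L_p$ under equivalences, $\Hom(\tau^iB,B)$ is $\mathbb C$ for $i=0$ and zero otherwise.

A module $M\in\cJ_B$ is filtered by modules of $\cT_0$ and quotients of $\tau^iB$ with $i\ge0$. Each factor is $B$ or lies in $\cK_B$. A non-zero map $M\to\tau^iB$ with $i\le0$ induces a non-zero map on some factor. So this factor is $B$, we have $i=0$, and the map is surjective. Thus every module in $\cJ_B\ssm\cK_B$ has $B$ as a quotient. It follows that $\cJ_B$ is join-irreducible with lower cover $\cJ_B\cap\cK_B$, and that it determines $B$.

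Dually, the modules of $\cK_B^\perp$ are filtered by modules of $\cT_1^\perp$ and submodules of $\tau^iB$ with $i\le0$, so every non-zero map from $B$ to one of them is injective. If an element $\cT$ of the lattice strictly contains $\cK_B$, then $B\notin\cT^\perp$. So $B$ has no non-zero map to $\cT^\perp$, and $\cJ_B\subseteq\cT$. Hence $\kappa(\cJ_B)=\cK_B$, which gives the stated criterion.

Finally, let $D$ be join-irreducible with lower cover $D'$, where $D\ssm p=D'\ssm r$, and let $B=B_D(p)$. Then $B\in\cT_D$, and the proof of Lemma~\ref{lem:flip} gives $B\cong\tau^{-1}B_{D'}(r)\in\cT_{D'}^\perp$. So $B\in\cB$ and $\cJ_B=\cT_D$.
\end{proof}

\begin{lemma}\label{lem:bottom}
A module $M\in\cW_w$ lies in $\cT_0^\perp$ if and only if $\sigma_w^{-1}(\dim M)$ is supported on $(-\infty,N]$.
\end{lemma}

\begin{proof}
If $E$ is the top element, then $\cT_E=\cW_w\cap\cM_{\ge1}$. So the non-negative vector $\tau^i\beta_E(k)$ is supported on $[1,\infty)$ exactly when $i\ge0$. The bottom element $D$ is the top element for the reversed word. Its graded root at $k$ in that word is $\sigma_v^{-1}(e_k)$, where $v$ is the product of $D\cap(k,\infty)$. Therefore
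\[
-\sigma_w^{-1}\bigl(\tau^i\beta_D(k)\bigr)=\tau^{i+1}\sigma_v^{-1}(e_k)
\]
is non-negative, and it is supported on $(-\infty,N]$ exactly when $i<0$. Now apply Proposition~\ref{prop:bijection}\ref{it:filt} to the largest submodule of $M$ in $\cT_0$ and to the quotient by it.
\end{proof}

\begin{lemma}\label{lem:path}
Let $a=u(m)<b=u(m+1)$ and $X=\{u(1),\dots,u(m-1)\}$. Let $p$ be the cell with label $s_m$ in column $c$. Then $\sigma_u(e_p)=e_{z_a}+\dots+e_{z_{b-1}}$, where $z_k$ has label $s_k$ and lies in column $c-|X\cap(k,n]|$.
\end{lemma}

\begin{proof}
Record the coordinates at the cells labeled $s_k$ in a Laurent polynomial $x_k$, where $y^j$ marks column $j$. Then $\sigma_{s_k}$ replaces $x_k$ by $x_{k-1}+y^{-1}(x_{k+1}-x_k)$. The claim is clear for $u=e$. We pass from $u$ to $s_ku$ when $\ell(s_kus_m)>\ell(us_m)$, which exchanges the values $k$ and $k+1$. With $Z$ the complement of $X\cup\{a,b\}$, the possible cases are:
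\[
\begin{array}{c|ccccccc}
k,\ k+1& X,X& X,a& X,b& X,Z& a,Z& b,Z& Z,Z\\ \hline
\text{new }x_k& x_k& y^{-1}x_{k+1}&0&y^{-1}x_k&0&x_{k-1}&x_k
\end{array}
\]
Each agrees with the claim for $s_ku$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:paths}]
Keep the notation of Lemma~\ref{lem:path}. The module $B(u,p)$ is indecomposable, and it is one-dimensional on each cell of a path with south and east steps. So all its maps along the path are non-zero, and the path determines it up to isomorphism.

We have $us_m\le w$ exactly when the one-line notation of $us_m$ is a linear extension of $\prec$. In that case $(a,b)$ is an inversion of $w$, and $X$ contains every $k\prec b$. Moreover,
\[
A:=X\cap I(a,b)=\{k\in X: k>a,\ k\text{ follows $b$ in }w\}
\]
is an order ideal of $I(a,b)$. Every order ideal $A$ arises: let $X$ be the ideal generated by $A\cup\{a,b\}$, with its maximal elements $a$ and $b$ removed. The step from $z_{k-1}$ to $z_k$ goes east exactly when $k\in X$, as in the definition of $w$-paths.

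The path starts in column $g=c-|X\cap(a,n]|$, so $B(u,p)\in\cT_1$ if and only if $g\ge1$. Writing $w=us_mv$, we have $-\sigma_w^{-1}\sigma_u(e_p)=\sigma_v^{-1}(e_{p^+})$. Transposing the cells exchanges $\sigma_s$ and $\sigma_s^{-1}$, so we can apply Lemma~\ref{lem:path} to $v^{-1}=w^{-1}us_m$. The cell $p^+$ lies in row $|X|+1-c$, and the top row in the support of $\sigma_v^{-1}(e_{p^+})$ is therefore
\[
|X|+1-c-\#\{k\in X:k\text{ follows $b$ in }w\}=d(a,b)-|A|+1-g.
\]
By Lemma~\ref{lem:bottom}, $B(u,p)\in\cT_0^\perp$ if and only if $g\le d(a,b)-|A|$. This identifies $\cB$ with the set of $w$-paths.

A non-zero morphism from the module of $P$ to that of $P'$ exists exactly when some common subpath supports a quotient of the first and a submodule of the second. This means that no arrow of $P$ enters the subpath and no arrow of $P'$ leaves it. As arrows point east and north, it says that $P$ kisses $P'$. Lemma~\ref{lem:ji} completes the proof.
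\end{proof}

\section{Multi-cluster complexes}

Let $W$ be finite of rank $n$, with longest element $w_\circ$. Let $\mathbf c$ be a reduced word for a Coxeter element $c$, and let $\mathbf w_\circ(\mathbf c)$ be the leftmost reduced subword for $w_\circ$ in $\mathbf c^\infty$. The \defn{multi-cluster complex} of~\cite{CLS} is $\mathcal{SC}(\mathbf c^k\mathbf w_\circ(\mathbf c),w_\circ)$. Its facets are the $k$-triangulations of a polygon in type $A$, and the centrally symmetric $k$-triangulations in type $B$.

\begin{theorem}\label{thm:multi}
For all $W$, $c$ and $k$, chute moves order the facets of the multi-cluster complex as a congruence uniform lattice. For $k=1$, every increasing flip is a chute move, and this lattice is the $c$-Cambrian lattice.
\end{theorem}

\begin{proof}
The word $Q=\mathbf c^k\mathbf w_\circ(\mathbf c)$ is alternating by~\cite[Theorem~2.7]{CLS}, so Theorem~\ref{thm:main} applies. Let $k=1$. The set $E=[n+1,N]$ lies in $\Red(Q,w_\circ)$. Any $D\le E$ in $\Red(Q,w_\circ)$ is contained in $[n+1,N]$, so $E$ is the bottom element. The admissible class $\cW_{w_\circ}\cap\cM_{\ge n+1}$ contains $\cT_E$. By Lemma~\ref{lem:max}, its reduced set is also contained in $[n+1,N]$, so this class equals $\cT_E$.

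Consider an increasing flip with $D\ssm p=D'\ssm r$. The first $n$ letters of $Q$ are distinct, so $\tau\cM_{\ge1}\subseteq\cM_{\ge n+1}$. Hence $\tau B_D(p)\in\cT_E\subseteq\cT_{D'}$. By Proposition~\ref{prop:bijection}\ref{it:sign}, the exponent in Lemma~\ref{lem:flip} is $1$, and the flip is a chute move. The increasing flip poset for $k=1$ is the $c$-Cambrian lattice by~\cite[Section~6]{PS}.
\end{proof}

Our methods do not address the polytopality of these complexes, or the question in~\cite{CPS} on subdivisions of multiassociahedra. They do suggest a related problem.

\begin{question}
Is the Hasse diagram of every chute lattice the edge graph of a contractible polytopal complex, oriented by a linear form?
\end{question}

\end{document}
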